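\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GT}{\mathrm{G}/\mathrm{TOP}}
\newcommand{\BTOP}{B\mathrm{TOP}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title{The triangulation problem up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed orientable polyhedral homology manifold of dimension at least five with finite fundamental group is homotopy equivalent to a closed PL manifold. We also show that triangulability is not a homotopy invariant: in each dimension at least six there is a closed smooth manifold homotopy equivalent to a non-triangulable one, and this bound is sharp. The proofs combine surgery theory with the recent theorem of Lin, Liu, Lu, Shi and Xu on torsion in the homology cobordism group.
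\end{abstract}
\maketitle

\section*{Introduction}
This paper studies how much of the triangulation problem for high dimensional manifolds depends only on the homotopy type. A manifold is \textit{triangulable} if it is homeomorphic to a simplicial complex, with no condition on the links. Kirby and Siebenmann \cite{KS} showed that a closed topological manifold $M$ of dimension at least five has a PL structure exactly when a class
\begin{equation*}
\Delta(M)\in H^4(M;\Z/2)
\end{equation*}
vanishes. Galewski and Stern \cite{GS} and Matumoto \cite{Mat} expressed the weaker property of triangulability in terms of $\Delta(M)$ and the Rokhlin homomorphism $\mu:\Theta\rightarrow\Z/2$ on the homology cobordism group of integral homology three spheres. Using $\mathrm{Pin}(2)$-equivariant Seiberg-Witten Floer homology, Manolescu \cite{Man} proved that $\mu$ vanishes on elements of order two, so that non-triangulable manifolds exist in all these dimensions (see \cite{RS} for a different proof). Lin, Liu, Lu, Shi and Xu \cite{LLLSX} have now shown that $\mu$ vanishes on all elements of finite order.
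\par
We address two questions. Do non-combinatorial triangulations give any simply connected homotopy types beyond those of PL manifolds? Is triangulability a homotopy invariant? To our knowledge neither has been answered before. Manolescu's theorem does not decide them, because both depend on torsion of order greater than two in $\Theta$, see Section \ref{examples}. We show that in dimension at least five the answer to both is no.
\par
By a \textit{closed polyhedral homology $n$-manifold} we mean a finite connected simplicial complex which has at every point the integral local homology of $\R^n$. Every closed connected triangulated manifold is one. Our main result is the following.

\begin{thm}\label{PLmodel}
Let $X$ be a closed polyhedral homology manifold of dimension $n\geq5$.
\begin{enumerate}
\item If $X$ is orientable and $\pi_1(X)$ is finite, then $X$ is homotopy equivalent to a closed PL manifold.
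\item With no further hypothesis, the Spivak normal fibration of $X$ has a PL reduction, and $X\times S^2$ is homotopy equivalent to a closed PL manifold.
\end{enumerate}
\end{thm}

Classical examples, recalled in Section \ref{examples}, show that the first statement fails in dimension four, and also in dimension five for $\pi_1=\Z$. As PL manifolds of dimension at most seven are smoothable, we obtain the following.

\begin{cor}
A closed simply connected polyhedral homology manifold of dimension five, six or seven is homotopy equivalent to a closed smooth manifold.
\end{cor}

\vspace{0.3cm}
We turn to the second question. It is well known that $\Delta$ is not a homotopy invariant. On the other hand $\Sq^1\Delta$ is one, and this is the class that Manolescu's theorem turns into an obstruction. The manifolds it detects are therefore not even homotopy equivalent to triangulable ones. The following examples behave in the opposite way.

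\begin{thm}\label{noninvariance}
For every $n\geq6$ there are a closed oriented smooth $n$-manifold $M$ and a closed topological $n$-manifold $N$ homotopy equivalent to $M$ such that $N$ is not triangulable. The fundamental group can be taken to be $\Z/4$ if $n=6$ and trivial if $n\geq7$.
\end{thm}

Both dimension bounds are optimal, because the next result applies to all five manifolds and to all simply connected six manifolds.

\begin{prop}\label{invariance}
Let $M$ be a closed manifold of dimension at least five such that $H^5(M;\Z)$ has no element of order four. Then either all or none of the closed manifolds homotopy equivalent to $M$ are triangulable.
\end{prop}

\vspace{0.3cm}
For simply connected manifolds we can describe the situation completely. Let $\beta:H^4(-;\Z/2)\rightarrow H^5(-;\Z)$ be the integral Bockstein, and set
\begin{equation*}
\tau(M)=\beta\Delta(M),\qquad S(M)=\{\beta(x^2)\mid x\in H^2(M;\Z/2)\}.
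\end{equation*}
The latter is a subgroup of $H^5(M;\Z)$ which depends only on the homotopy type. By \cite{GS}, \cite{Mat} and \cite{LLLSX}, the class $\tau(M)$ is the complete obstruction to triangulating $M$.

\begin{thm}\label{criterion}
Let $M$ be a closed simply connected manifold of dimension at least five. As $f:N\rightarrow M$ ranges over the homotopy equivalences from closed manifolds, the classes $(f^*)^{-1}\tau(N)$ form exactly the coset $\tau(M)+S(M)$. Furthermore the following are equivalent:
\begin{enumerate}
\item $M$ is homotopy equivalent to a closed PL manifold;
\item $M$ is homotopy equivalent to a closed triangulable manifold;
\item $M$ is homotopy equivalent to a closed polyhedral homology manifold;
\item $\tau(M)\in S(M)$.
\end{enumerate}
\end{thm}

All these results come from comparing two facts. The Kirby-Siebenmann class of a triangulable manifold is the reduction of an integral class, while a homotopy equivalence changes it by the reduction of an integral class plus a square. The integral term lets us remove $\Delta$ in Theorem \ref{PLmodel}, and squares with no integral lift give Theorem \ref{noninvariance}. We prove nothing new in gauge theory. The only Floer theoretic input is the theorem of \cite{LLLSX}, and our contribution is the surgery theoretic analysis which follows it.

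\vspace{0.5cm}
\section{Overview of the triangulation obstruction}\label{overview}
From now on manifolds are connected, and they are topological unless stated otherwise. We write $\rho$ for reduction modulo two, so that a class in $H^4(-;\Z/2)$ lies in the image of $\rho$ exactly when $\beta$ kills it.
\par
The class $\Delta$ is defined for stable topological bundles and is additive under Whitney sum. It vanishes exactly when the bundle has a PL reduction \cite{KS}. The class $\Delta(M)$ is that of the stable tangent bundle, or equivalently of the stable normal bundle $\nu_M$. We will use the following two results.

\begin{thm}[\cite{GS}, \cite{Mat}]\label{GSM}
A closed manifold $M$ of dimension at least five is triangulable if and only if $\Delta(M)$ lies in the image of $\mu_*:H^4(M;\Theta)\rightarrow H^4(M;\Z/2)$.
\end{thm}

\begin{thm}[Theorem C in \cite{LLLSX}]\label{infiniteorder}
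A spin rational homology three sphere with nonzero Rokhlin invariant has infinite order in the spin rational homology cobordism group. In particular $\mu$ vanishes on the torsion subgroup of $\Theta$.
\end{thm}

The next lemma is an immediate consequence of these theorems, and we claim no originality for it.

\begin{lemma}\label{lift}
A closed manifold $M$ of dimension at least five is triangulable if and only if $\tau(M)=0$.
\end{lemma}
\begin{proof}
If $\Delta(M)=\rho(y)$, the homomorphism $\Z\rightarrow\Theta$ sending $1$ to the Poincar\'e sphere carries $y$ to a lift of $\Delta(M)$ as in Theorem \ref{GSM}.
\par
Conversely, suppose that $\Delta(M)$ lifts to $H^4(M;\Theta)$. Since $M$ has the homotopy type of a finite complex, the lift is represented by a cocycle with values in a finitely generated subgroup $A\subset\Theta$. By Theorem \ref{infiniteorder} the restriction of $\mu$ to $A$ factors through the free abelian group $A/\mathrm{Tor}$, so it lifts to a homomorphism $A\rightarrow\Z$. Applying this homomorphism to the cocycle gives an integral lift of $\Delta(M)$.
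\end{proof}

We also need to replace homology manifolds by manifolds. A version of the following goes back to Galewski-Stern and Matumoto, and we include a short argument.

\begin{lemma}\label{resolution}
A closed polyhedral homology manifold $X$ of dimension $n\geq5$ is homotopy equivalent to a closed $n$-manifold $M$ with $\tau(M)=0$.
\end{lemma}
\begin{proof}
The space $X$ is a connected ANR homology manifold, and the interior of an $n$-simplex is an open subset which is a manifold. By Quinn's resolution theorem \cite{Qui} there are a closed manifold $M$ and a cell-like map $M\rightarrow X$, which is in particular a homotopy equivalence.
\par
By the theorem of Cannon and Edwards (see \cite{Can}, \cite{GS}), a polyhedral homology manifold of dimension at least five is a manifold if the links of its vertices are simply connected. In $X\times S^1$ the links are suspensions of connected complexes, so $X\times S^1$ is a triangulated manifold. The map $M\times S^1\rightarrow X\times S^1$ is then a cell-like map between closed manifolds of dimension at least six, and can be approximated by homeomorphisms \cite{Sie}. Hence $M\times S^1$ is triangulable, and $\tau(M\times S^1)=0$ by Lemma \ref{lift}. This class restricts to $\tau(M)$ on $M\times\{\mathrm{pt}\}$.
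\end{proof}

\vspace{0.5cm}
\section{Some background on normal invariants}\label{normal}
We refer to \cite{Wal}, \cite{KS} and \cite{MM} for topological surgery. A class $\eta\in[M,\GT]$ consists of a stable topological bundle $\xi_\eta$ together with a fibre homotopy trivialization. For a closed oriented $n$-manifold $M$ with fundamental group $\pi$ and $n\geq5$, it has a surgery obstruction
\begin{equation*}
\sigma(\eta)\in L^h_n(\Z\pi),
\end{equation*}
which vanishes exactly when $\eta$ is the normal invariant of a homotopy equivalence $f:N\rightarrow M$ from a closed manifold.
\par
The homotopy groups of $\GT$ are $\Z$ in positive degrees divisible by four, $\Z/2$ in degrees congruent to two modulo four, and zero otherwise. We use the following facts about its cohomology.
\begin{itemize}
\item There are classes $\ell_{4i}\in H^{4i}(\GT;\Z_{(2)})$ which, together with the Kervaire classes $k_{4i-2}\in H^{4i-2}(\GT;\Z/2)$, define an equivalence
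\begin{equation}\label{splitting}
(\GT)_{(2)}\simeq\prod_{i\geq1}K(\Z/2,4i-2)\times K(\Z_{(2)},4i),
\end{equation}
see Chapter 7 of \cite{MM}.
\item The class $\ell_4$ can be chosen integral, and the Kirby-Siebenmann class of the universal bundle on $\GT$ is $k_2^2+\rho(\ell_4)$, see Section 15 of Annex C in \cite{KS}.
\end{itemize}
The second fact is a reformulation of Sullivan's theorem that the first Postnikov invariant of $\mathrm{G}/\mathrm{PL}$ is $\beta\Sq^2$.
\par
If $f:N\rightarrow M$ is a homotopy equivalence of closed manifolds with normal invariant $\eta$, then $\nu_N\cong f^*(\nu_M\oplus\xi_\eta)$. Writing $x=\eta^*k_2$ and $y=\eta^*\ell_4$, we obtain
\begin{align}
\Delta(N)&=f^*\left(\Delta(M)+x^2+\rho(y)\right),\label{changeDelta}\\
\tau(N)&=f^*\left(\tau(M)+\beta(x^2)\right).\label{changetau}
\end{align}
These formulas do not require orientability. Since $\Sq^1(x^2)=0$, the first also shows that $\Sq^1\Delta$ is a homotopy invariant. The following two lemmas will be used to realize a given pair $(x,y)$.

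\begin{lemma}\label{prescribe}
Let $M$ be a closed manifold, and let $x\in H^2(M;\Z/2)$ and $y\in H^4(M;\Z)$. There is a class $\eta\in[M,\GT]$ with
\begin{equation*}
\eta^*k_2=x,\qquad \eta^*k_{4i-2}=0\ \text{ for }i>1,\qquad \Delta(\xi_\eta)=x^2+\rho(y).
\end{equation*}
\end{lemma}
\begin{proof}
By (\ref{splitting}) there is a map $\varphi:M\rightarrow(\GT)_{(2)}$ which pulls back $k_2$ to $x$, $\ell_4$ to $y$, and all the other classes to zero. The space $\GT$ is a simply connected infinite loop space and $M$ has the homotopy type of a finite complex, so
\begin{equation*}
[M,(\GT)_{(2)}]=[M,\GT]\otimes\Z_{(2)}.
\end{equation*}
Hence for some odd $m$ the class $m\varphi$ is the localization of a class $\eta\in[M,\GT]$. Choose $r$ with $2^r>\dim M$. Replacing $m$ by a power, we can assume that $m\equiv1\pmod{2^r}$.
\par
It remains to check that $\varphi$ and $m\varphi$ induce the same map in mod two cohomology. On the connected Hopf algebra $H^*(\GT;\Z/2)$, multiplication by $m$ induces the $m$th convolution power of the identity. Write $\mathrm{id}=e+p$, where $e$ is the unit for convolution and $p$ is the projection onto positive degrees. In characteristic two we have
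\begin{equation*}
\mathrm{id}^{*2^r}=e+p^{*2^r},
\end{equation*}
and the last term vanishes in degrees less than $2^r$. So $\mathrm{id}^{*m}=\mathrm{id}$ in these degrees, as required.
\end{proof}

\begin{lemma}\label{realize}
Let $M$ be a closed oriented manifold of dimension $n\geq5$, and suppose that $\sigma(\eta)$ lies in the image of $L_n(\Z)\rightarrow L^h_n(\Z\pi)$. Then there is a homotopy equivalence $f:N\rightarrow M$ from a closed manifold with
\begin{equation*}
\Delta(N)=f^*\left(\Delta(M)+\Delta(\xi_\eta)\right).
\end{equation*}
\end{lemma}
\begin{proof}
Every element of $L_n(\Z)$ is the obstruction of a topological normal map to $S^n$. Taking the connected sum with a suitable one, we obtain a class $\eta'$ with $\sigma(\eta')=0$ which agrees with $\eta$ outside a ball. Since $n\geq5$, restriction to the complement of the ball is injective on $H^4(M;\Z/2)$, so $\Delta(\xi_{\eta'})=\Delta(\xi_\eta)$. We take for $f$ a homotopy equivalence with normal invariant $\eta'$.
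\end{proof}

The hypothesis of Lemma \ref{realize} is automatic when $M$ is simply connected. For finite groups we verify it using two known computations. The first is a special case of the formulas of Hambleton, Milgram, Taylor and Williams.

\begin{thm}[Theorem A in \cite{HMTW}]\label{oozing}
Let $M$ be a closed oriented manifold of dimension $n\geq5$ with finite fundamental group $\pi$. If $\eta\in[M,\GT]$ pulls back all the Kervaire classes to zero, then $\sigma(\eta)\in L^h_n(\Z\pi)$ lies in the image of $L_n(\Z)$.
\end{thm}

Indeed, those formulas express $\sigma(\eta)$ through the simply connected index obstruction and the homogeneous components of the class $c_*\left((V^2\cup\eta^*k)\cap[M]\right)$ in $H_*(\pi;\Z/2)$. Here $c$ classifies the universal cover, $V$ is the total Wu class and $k$ is the total Kervaire class.
\par
The second computation is due to Wall (see \cite{Wal6}, \cite{HT}). The Whitehead group of $\Z/4$ is trivial and
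\begin{equation}\label{LZ4}
L^h_6(\Z[\Z/4])\cong\Z\oplus\Z/2,
\end{equation}
where the torsion subgroup is the image of $L_6(\Z)$.

\vspace{0.5cm}
\section{Combinatorial models}\label{models}
In this section we construct PL manifolds in the relevant homotopy types.

\begin{proof}[Proof of Theorem \ref{PLmodel}]
By Lemma \ref{resolution} we can replace $X$ by a closed manifold $M$ with $\Delta(M)=\rho(y)$ for some $y\in H^4(M;\Z)$. Apply Lemma \ref{prescribe} to the pair $(0,y)$. We obtain a class $\eta$ which pulls back all the Kervaire classes to zero and satisfies
\begin{equation*}
\Delta(\xi_\eta)=\Delta(M).
\end{equation*}
If $M$ is orientable with finite fundamental group, Theorem \ref{oozing} shows that Lemma \ref{realize} applies to $\eta$. It gives a closed manifold $N$ homotopy equivalent to $M$ with $\Delta(N)=0$. As $n\geq5$, this manifold has a PL structure, which proves the first statement.
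\par
In general, the bundle $\nu_M\oplus\xi_\eta$ has vanishing Kirby-Siebenmann class, hence a PL reduction. Its underlying spherical fibration is the Spivak fibration of $M$, because $\xi_\eta$ is fibre homotopically trivial.
\par
Finally, pull back $\eta$ to $M\times D^3$. This manifold has dimension at least eight, and the inclusion of its boundary is an isomorphism on fundamental groups. By the $\pi$-$\pi$ theorem (Theorem 3.3 in \cite{Wal}), the pulled back class is the normal invariant of a homotopy equivalence of pairs
\begin{equation*}
(W,\partial W)\rightarrow(M\times D^3,M\times S^2).
\end{equation*}
The stable normal bundle of $\partial W$ is pulled back from $\nu_M\oplus\xi_\eta$. So $\Delta(\partial W)=0$, and $\partial W$ has a PL structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By (\ref{changetau}) the classes $(f^*)^{-1}\tau(N)$ lie in $\tau(M)+S(M)$. Since $M$ is simply connected, Lemmas \ref{prescribe} and \ref{realize} provide for every pair $(x,y)$ a homotopy equivalence satisfying (\ref{changeDelta}). Thus every element of the coset occurs.
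\par
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. If $(3)$ holds, the homology manifold has the same dimension as $M$, and Lemma \ref{resolution} shows that the coset contains zero. This is $(4)$. Finally suppose that $\tau(M)=\beta(x^2)$. Then $\Delta(M)+x^2=\rho(y)$ for some integral class $y$, and the manifold $N$ associated to $(x,y)$ has $\Delta(N)=0$. This gives $(1)$.
\end{proof}

\begin{remark}
Orientability enters the proof of Theorem \ref{PLmodel} through Theorem \ref{oozing}. We do not know whether the first statement holds for non-orientable homology manifolds with finite fundamental group.
\end{remark}

\vspace{0.5cm}
\section{Changing the obstruction within a homotopy type}\label{changing}
In view of (\ref{changetau}), we need to understand when the square of a two dimensional class has no integral lift. We start with the case in which this cannot happen.

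\begin{proof}[Proof of Proposition \ref{invariance}]
For $x\in H^2(M;\Z/2)$ we have $\rho\beta(x^2)=\Sq^1(x^2)=0$, so $\beta(x^2)=2w$ for some $w\in H^5(M;\Z)$. The image of $\beta$ is killed by two, hence $4w=0$. As there are no elements of order four, $2w=0$. Thus $S(M)=0$, and the result follows from (\ref{changetau}) and Lemma \ref{lift}.
\end{proof}

For a closed five manifold $H^5(M;\Z)$ is $\Z$ or $\Z/2$, and for a closed orientable six manifold it is $H_1(M;\Z)$. This justifies the claims of optimality made in the Introduction. It also shows that $\Z/4$ is the smallest possible fundamental group of an orientable six dimensional example.
\par
Closed six manifolds carrying a class with $\beta(x^2)\neq0$ were found by Teichner \cite{Tei}, in connection with real algebraic geometry. We need examples whose fundamental group allows us to control the surgery obstruction, and we obtain them by a bordism argument.

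\begin{lemma}\label{square}
For every $n\geq6$ there are a closed oriented smooth $n$-manifold $M$ and a class $x\in H^2(M;\Z/2)$ with $\beta(x^2)\neq0$, such that $\pi_1(M)$ is $\Z/4$ if $n=6$ and is trivial if $n\geq7$.
\end{lemma}
\begin{proof}
Consider the Moore space $P=S^{n-5}\cup_4e^{n-4}$, with cells $e_0$ and $e_1$ of dimensions $n-5$ and $n-4$ and $\partial e_1=4e_0$. Let $t$ be the generator of $H^{n-4}(P;\Z)\cong\Z/4$ dual to $e_1$.
\par
Let $K$ be a CW model for $K(\Z/2,2)$, with fundamental class $\iota$. The group $H_4(K;\Z)$ is $\Z/4$, and $\iota^2$ is nonzero on the class represented by the essential map $\mathbb{C}P^2\rightarrow K$. So there are cellular chains $c\in C_4(K)$ and $c'\in C_5(K)$ with
\begin{equation*}
\partial c=0,\qquad \partial c'=4c,\qquad \langle\iota^2,c\rangle=1.
\end{equation*}
The chain
\begin{equation*}
z=e_1\times c+(-1)^n\,e_0\times c'
\end{equation*}
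is an integral $n$-cycle in $P\times K$. The class $\rho(t)\times\iota^2$ evaluates to one on the first summand, and to zero on the second for degree reasons.
\par
By Thom's theorem \cite{Tho} (in the form given in Section 15 of \cite{CF}), an odd multiple of $[z]$ is represented by a map
\begin{equation*}
g:M\rightarrow P\times K
\end{equation*}
from a closed oriented smooth manifold, possibly disconnected. Surgery on spheres of dimension zero and one does not change the oriented bordism class of $g$. After such surgeries we can assume that $M$ is connected and that $g$ is an isomorphism on fundamental groups. Then $\pi_1(M)\cong\pi_1(P)$ is as stated.
\par
Set $x=g^*\iota$ and $s=g^*t$. We have $4s=0$ and
\begin{equation*}
\langle\rho(s)\cup x^2,[M]\rangle=1\in\Z/2.
\end{equation*}
If $x^2=\rho(y)$ for an integral class $y$, then $\langle s\cup y,[M]\rangle$ is an odd integer. This is impossible, because $s\cup y$ is a torsion class. Hence $\beta(x^2)\neq0$.
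\end{proof}

\begin{proof}[Proof of Theorem \ref{noninvariance}]
Take $M$ and $x$ as in Lemma \ref{square}, and let $\eta$ be the class provided by Lemma \ref{prescribe} for the pair $(x,0)$. We claim that $\sigma(\eta)$ lies in the image of $L_n(\Z)$. For $n\geq7$ there is nothing to prove.
\par
For $n=6$, recall from Section 13B of \cite{Wal} that the surgery obstruction of a closed oriented manifold is given by a homomorphism
\begin{equation*}
\Omega_6\left(B(\Z/4)\times\GT\right)\rightarrow L^h_6(\Z[\Z/4])
\end{equation*}
defined on oriented bordism. The rational homology of $B(\Z/4)\times\GT$ and the rational oriented bordism ring are both concentrated in degrees divisible by four. The domain is therefore a torsion group, and the claim follows from (\ref{LZ4}).
\par
As $M$ is smooth, $\Delta(M)=0$. Lemma \ref{realize} then gives a homotopy equivalence $f:N\rightarrow M$ with $\Delta(N)=f^*(x^2)$. So $\tau(N)=f^*\beta(x^2)$ is nonzero, and $N$ is not triangulable by Lemma \ref{lift}.
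\end{proof}

\vspace{0.5cm}
\section{Examples}\label{examples}
We conclude by discussing the hypotheses of Theorem \ref{PLmodel} and the role of Theorem \ref{infiniteorder}.

\begin{example}
This example is classical. Let $X_0$ be the $E_8$ plumbing with a cone attached to its boundary. It is a closed simply connected polyhedral homology four manifold with even intersection form of signature eight. By Rokhlin's theorem it is not homotopy equivalent to a closed PL manifold, so the first statement of Theorem \ref{PLmodel} fails in dimension four.
\par
Suppose next that $X_0\times S^1$ is homotopy equivalent to a closed PL manifold $N$. Then $N$ is spin, and so is a PL hypersurface dual to a generator of $H^1(N;\Z)$. By Novikov's homotopy invariance of the codimension one signature, this hypersurface has signature $\pm8$, which again contradicts Rokhlin's theorem. So the finiteness of the fundamental group cannot be dropped.
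\end{example}

\begin{example}\label{moore}
For $k\geq1$ let $P_k=S^4\cup_{2^k}e^5$. We have $\pi_4(\BTOP)\cong\Z\oplus\Z/2$, and $\Delta$ is nonzero on the element of order two \cite{KS}. This element extends to a stable bundle $\xi$ over $P_k$. Take a regular neighborhood of $P_k$ in a Euclidean space of large dimension, and over it a closed disc bundle of large rank representing $\xi$. Let $M_k$ be the boundary of the total space.
\par
The manifold $M_k$ is closed and simply connected, and it has the cohomology of $P_k$ in degrees at most six. Its stable tangent bundle is pulled back from $\xi$. In particular
\begin{equation*}
H^2(M_k;\Z/2)=0,\qquad H^4(M_k;\Z)=0,\qquad \Delta(M_k)\neq0.
\end{equation*}
So $\tau(M_k)\neq0$ and $S(M_k)=0$. By Theorem \ref{criterion}, $M_k$ is not homotopy equivalent to any closed polyhedral homology manifold. For $k\geq2$ this is not detected by $\Sq^1\Delta$, which vanishes.
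\end{example}

\begin{remark}
Formula (\ref{changeDelta}) alone shows that $M_k$ is not homotopy equivalent to a closed PL manifold. On the other hand $\Delta(M_k)$ lifts to $H^4(M_k;\Z/2^k)$. If $\Theta$ contained a torsion element of Rokhlin invariant one, an odd multiple of it would have order $2^k$ for some $k$ and Rokhlin invariant one. Then $M_k$ would be triangulable by Theorem \ref{GSM}. Hence the simply connected case of Theorem \ref{PLmodel} is equivalent to the vanishing of $\mu$ on the torsion of $\Theta$.
\par
Similarly, $x^2$ is the reduction of the Pontryagin square of $x$, which lies in $H^4(M;\Z/4)$. If $\Theta$ contained an element of order four and Rokhlin invariant one, the term $x^2+\rho(y)$ in (\ref{changeDelta}) would always lift to $H^4(M;\Theta)$. Triangulability would then be a homotopy invariant in all dimensions at least five. So Theorem \ref{noninvariance} requires the order four case of Theorem \ref{infiniteorder}.
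\end{remark}

\vspace{0.5cm}
\end{document}
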